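\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Sym}{\mathrm{Sym}^n}
\newcommand{\sR}{\mathsf R}
\newcommand{\sN}{\mathsf N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Tilted Information and Second-Order Asymptotics for Quantum Lossy Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entanglement-assisted lossy compression of a memoryless quantum source under a general distortion observable. Datta, Renes, Renner and Wilde (2013) asked for a quantum analogue of the distortion-tilted information, the quantity that gives the second-order coding rate of a classical source. We first construct it from the properties of optimal test channels. It is a Hermitian operator that need not commute with the source state. We then show that, under an excess-distortion probability $\epsilon$, the minimum message length is $n\sR(D)+\sqrt{nV}\rQ^{-1}(\epsilon)+o(\sqrt n)$. If the reference system is a minimal purification, then $V$ is the variance of the tilted information operator, and the result holds for every source, every observable and every interior distortion level. Larger reference systems are covered when the optimal test channel is unique. Next, we treat the average-distortion criterion, for which the classical redundancy is logarithmic. Under a uniqueness and full-rank condition, which always holds for the entanglement-fidelity distortion, we show that the quantum redundancy is $a_1(\kappa n)^{1/3}+o(n^{1/3})$. Here $-a_1$ is the largest zero of the Airy function, and the single-letter constant $\kappa$ vanishes exactly when the optimal joint state commutes with the product of its marginals. Both expansions also hold for quantum-to-classical compression without any assistance.
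\end{abstract}

\section{Introduction}
This paper concerns lossy compression of a quantum source at large but finite blocklength. The source emits $n$ copies of a system $A$, each purified by a reference system $R$ that neither party can access. The encoder measures $A^n$ together with its half of a shared entangled state and sends one of $M$ messages. From the message and the other half, the decoder prepares a reproduction $B^n$. The distortion is obtained by measuring an observable $\Delta$ on each pair $RB$. One may require that the total distortion exceed $nD$ with probability at most $\epsilon$, or that its expectation be at most $nD$. The leading term $n\sR(D)$ of the minimum of $\log M$ is known. We determine the next term under both criteria.

\subsection{Related Works}
We begin with classical sources. Csisz\'ar~\cite{Cs} characterized the optimal test channels for the rate-distortion function. Ingber and Kochman~\cite{IK} and Kostina and Verd\'u~\cite{KV} found the second-order coding rate, which is governed by the variance of the distortion-tilted information. Kostina and Verd\'u~\cite{KV2} extended this to noisy sources, and Tan~\cite{Tan} recently showed that the third-order term for discrete memoryless sources is $\frac12\log n$. Zhou and Motani~\cite{ZM} treated the Kaspi and Fu--Yeung problems. Their method is to extract a tilted information from the dual of the single-letter problem, to bound its pieces by Markov's inequality, and to match the resulting converse with a covering lemma. Under the average-distortion criterion, the redundancy is $O(\log n)$; see Zhang, Yang and Wei~\cite{ZYW} and Fan~\cite{Fan}.

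Quantum rate-distortion theory was initiated by Barnum~\cite{Bar}. Datta, Hsieh and Wilde~\cite{DHW} derived the entanglement-assisted rate-distortion function. General distortion observables, classical reproductions, side information and mixed-state sources were studied at first order in~\cite{WDHW,DHWW,KW,KKL}. He, Saunderson and Fawzi~\cite{HSF} used convex duality to compute the function. The closest work to ours is by Datta, Renes, Renner and Wilde~\cite{DRRW}. They introduced the excess-distortion criterion for quantum sources, proved one-shot bounds, and obtained a tight finite-blocklength characterization for the maximally mixed qubit under the entanglement-fidelity distortion. In their conclusion they raised the question of a quantum tilted information, in view of its role in second-order asymptotics. To our knowledge, the second-order term has remained unknown outside such symmetric cases and the classical case. A correction of order $n^{1/3}$ was recently found by Song and Fang~\cite{SF} in a different problem, classical communication over an entanglement-breaking channel.

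\subsection{Main Contributions}
First, we carry the method of~\cite{ZM}, which builds on~\cite{Cs,KV}, over to quantum sources. We obtain a tilted information operator, a non-asymptotic converse bound, and the second-order coding rate under the excess-distortion criterion (Theorem~\ref{th:excess}). The main difficulty is that rate, distortion and tilted information do not commute, so an inequality between their expectations does not order their distributions. We show that a nearly tight dual inequality forces them to nearly commute on the relevant states. In the achievability part, the encoder cannot in general observe the tilted information. We use a weak measurement followed by feedback in place of the classical adaptation to the source type.

Second, we use the same dual inequality to find the second-order term under the average-distortion criterion (Theorem~\ref{th:avg}). It has order $n^{1/3}$, and we determine its coefficient. For the entanglement-fidelity distortion, the coefficient is positive for every full-rank source other than the maximally mixed one.

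Several tools come from elsewhere. These are the use of Young diagrams to measure entropy and mutual information~\cite{KeW,BDHSW}, convex splitting~\cite{ADJ,CG}, the quantum central limit theorem~\cite{CH}, and squeezing by feedback~\cite{TMW}. Our localization lemma is in the spirit of Renner's reduction to almost-product states~\cite{Ren}. The Airy function is known to govern the trade-off between photon number and phase in quantum optics~\cite{SP}.

\subsection{Organization of the Paper}
Section~\ref{sec:form} defines the codes and recalls the first-order result. Sections~\ref{sec:excess} and~\ref{sec:avg} state the results for the two criteria and give examples. Sections~\ref{sec:pe} and~\ref{sec:pa} prove the two main theorems, and Section~\ref{sec:con} lists what remains open. The supporting lemmas are proved in the appendix.

\section{Problem Formulation and Existing Results}\label{sec:form}
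\subsection*{Notation}
Hilbert spaces are finite dimensional and identity factors are suppressed. Logarithms are natural, and the logarithm of a positive semidefinite operator is set to zero on its kernel. A unit vector and its pure state share a letter, and subscripts on states denote marginals. We write $H$, $I(\cdot\,;\cdot)$ and $D(\cdot\|\cdot)$ for entropy, mutual information and relative entropy. The expectation of $a$ in a state $\omega$ is $\av{a}_\omega$, and $\Pr_\omega$ refers to the joint spectral law of commuting observables.

For a single-copy operator $a$, let $S(a):=\sum_{i=1}^n a_i$. An operator on $n$ copies is \emph{invariant} if it commutes with all permutations of the copies. The single-copy marginal of an invariant state $\omega$ is $\omega^{(1)}$, and $\Sym$ denotes the symmetric subspace. The variable $\sN$ is standard Gaussian and $\rQ(t):=\Pr(\sN>t)$. Constants $c$ do not depend on $n$ and may change from line to line.

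\subsection{The Entanglement-Assisted Problem}
Fix a pure state $\psi_{RA}$ and a distortion observable $\Delta\ge0$ on $RB$. Let $\rho:=\psi_R$, and let $P$ be the projection onto $R_0:=\supp\rho$.

\begin{definition}
An $(n,M)$-code consists of a shared state on $T_AT_B$ that is independent of the source, a measurement on $A^nT_A$ with outcomes $m\in\{1,\dots,M\}$, and decoding channels $\mathcal D_m$ from $T_B$ to $B^n$. Its output $\omega$ is the state on $R^nB^n$ that it produces from $\psi^{\otimes n}$.
\end{definition}

\begin{definition}
Let $M^*_{\rm e}(n,D,\epsilon)$ be the least $M$ for which some $(n,M)$-code satisfies $\Pr_\omega(S(\Delta)>nD)\le\epsilon$. Let $M^*_{\rm a}(n,D)$ be the least $M$ for which some $(n,M)$-code satisfies $\av{S(\Delta)}_\omega\le nD$.
\end{definition}

By teleportation and superdense coding, a quantum message of dimension $m$ is equivalent to a classical message with $m^2$ values. Hence the qubit costs considered in~\cite{DRRW} are obtained by halving our expansions. Define
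\begin{equation}\label{eq:RD}
\sR(D):=\min\{I(R;B)_\tau:\ \tau_R=\rho,\ \Tr\tau\Delta\le D\}.
\end{equation}
The states with marginal $\rho$ are exactly those obtained from $\psi$ by a channel from $A$ to $B$. We therefore call a minimizer $\tau$ an optimal test channel.

\begin{theorem}[\cite{DHW,WDHW}]
The first-order coding rate is $\lim_{n\to\infty}\frac1n\log M^*_{\rm a}(n,D)=\sR(D)$.
\end{theorem}

Here and throughout, the distortion level is interior:
\begin{equation}
D_{\min}:=\min_{\tau:\,\tau_R=\rho}\Tr\tau\Delta<D<D_{\max}:=\min_{\sigma_B}\Tr(\rho\otimes\sigma)\Delta .
\end{equation}
Then $\sR:=\sR(D)$ is positive. For purifications we use a system $E\cong RB$, and we put $\cH:=RBE$, $\cS:=R_0BE$, $d:=\dim\cH$ and $c_n:=(n+1)^{d^2}$.

\subsection{The Quantum-to-Classical Problem}
Suppose that $\Delta=\sum_j\Delta_j\otimes|j\rangle\langle j|$ for an orthonormal basis $\{|j\rangle\}$ of $B$. A \emph{quantum-to-classical code}~\cite{DHWW} consists of a measurement on $A^n$ with $M$ outcomes and a map from outcomes to strings of basis vectors. It uses neither shared entanglement nor shared randomness. Its first-order coding rate is also \eqref{eq:RD}. Classical lossy source coding is the case in which $\rho$ and all $\Delta_j$ are diagonal.

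\section{Main Results for the Excess-Distortion Criterion}\label{sec:excess}
\subsection{Optimal Test Channels}
Given $\lambda\in\mathbb R$ and a Hermitian operator $J$ on $R_0$, put $y:=\lambda(\Delta-D)$ and $y_0:=PyP$. For a state $\theta$ on $R_0B$, define
\begin{equation}
F(\theta):=D(\theta\|\rho\otimes\theta_B)+\Tr\theta(y_0-J).
\end{equation}
This function is continuous, and it is convex because conditional entropy is concave. For a unit vector $\ph\in\cS$ we write $F(\ph):=F(\ph_{RB})$.

\begin{lemma}\label{lem:opt}
There is a unique pair $(\lambda,J)$ such that
\begin{equation}\label{eq:dual}
\Tr\rho J=\sR\qquad\text{and}\qquad F(\theta)\ge0\ \text{ for all states $\theta$ on $R_0B$}.
\end{equation}
It satisfies $\lambda=-\sR'(D)>0$. Let $\tau$ be an optimal test channel, let $\sigma:=\tau_B$, let $\ph\in\cS$ purify $\tau$, and put
\begin{equation}
x:=-\log\rho-\log\sigma+\log\ph_E-\sR .
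\end{equation}
Then the following statements hold.
\begin{itemize}
\item[(a)] $\Tr\tau\Delta=D$, $F(\tau)=0$ and $\supp\tau=R_0\otimes\supp\sigma$.
\item[(b)] $(x+y_0)\ph=(J-\sR)\ph$. Equivalently,
\begin{equation}\label{eq:kkt}
(\log\tau-\log\rho-\log\sigma+y_0)\,\tau=J\tau .
\end{equation}
\item[(c)] There is a Hermitian operator $p$ on $BE$ with $\av{p}_\ph=0$ and $\av{[x,p]}_\ph=\ii$.
\end{itemize}
\end{lemma}
Lemma~\ref{lem:opt} is proved in Appendix~\ref{app:opt}. From now on, $(\lambda,J)$ denotes this pair.

\subsection{Tilted Information Operator and Non-Asymptotic Converse Bound}
We call $J$, extended by zero to $R$, the \emph{distortion-tilted information operator}. It can be computed by tracing out $B$ in \eqref{eq:kkt}. For a classical source, \eqref{eq:kkt} shows that $J$ is the diagonal matrix of the tilted information of~\cite{KV}.

We also need a substitute for the information density of a code. For a Young diagram $\nu$ with $n$ boxes and at most $d$ rows, let $\cV_\nu$ and $\cU_\nu$ be the corresponding irreducible representations of the symmetric group and of $U(d)$. For $X\in\{R,B,E,RB\}$, let $\Pi^X_\nu$ project $X^{\otimes n}$ onto its $\cV_\nu$-isotypic component. Define
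\begin{equation}
h_X:=\sum_\nu\log\frac{\dim\cV_\nu}{\dim\cU_\nu}\,\Pi_\nu^X,\qquad L:=h_R+h_B-h_E,\qquad T:=S(J)-L .
\end{equation}
The following consequences of Schur--Weyl duality are proved in Appendix~\ref{app:h}.

\begin{lemma}\label{lem:h}
Let $\xi$ be an invariant state on $X^n$.
\begin{itemize}
\item[(a)] The operator $h_X$ commutes with every invariant operator on $X^n$. Moreover, $\xi\le e^{-h_X}$, $\Tr e^{-h_X}\le c_n$, and $H(\xi)-\log c_n\le\av{h_X}_\xi\le H(\xi)$.
\item[(b)] For every function $f$, the operators $f(L)$ and $f(h_R+h_B-h_{RB})$ agree on $\Sym(\cH)$.
\item[(c)] Let $h_X'$ be the analogue of $h_X$ on the first $n-1$ copies. It commutes with $h_X$, and
\begin{equation}\label{eq:JM}
Y_X:=e^{h'_X-h_X}=\frac1n\Big(d+\sum_{i<n}(i\;n)_X\Big),
\end{equation}
where $(i\;n)_X$ swaps two copies of $X$. The spectrum of $Y_X$ lies in $[1/n,d]$, and $\av{Y_X^{-1}}_\xi\le d$.
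\end{itemize}
\end{lemma}
In particular, $S(J)$ commutes with $L$, even when $J$ does not commute with $\rho$.

\begin{lemma}\label{lem:oneshot}
For every $(n,M)$-code there is a unit vector $\Omega\in\Sym(\cS)$ with $\Omega_R=\rho^{\otimes n}$ such that $S(\Delta)$ has the same law in $\Omega$ as at the output of the code, and such that for all $\gamma\ge0$,
\begin{equation}\label{eq:markov}
{\Pr}_\Omega(L\ge\log M+\gamma)\le c_ne^{-\gamma}.
\end{equation}
Consequently,
\begin{equation}\label{eq:oneshot}
{\Pr}_\Omega(T>0)\ge{\Pr}_{\rho^{\otimes n}}\big(S(J)\ge\log M+\gamma\big)-c_ne^{-\gamma}.
\end{equation}
\end{lemma}
Lemma~\ref{lem:oneshot} is proved in Appendix~\ref{app:oneshot}. The bound \eqref{eq:oneshot} has the form of the converses in~\cite{KV,ZM}, with $T$ in place of the scaled excess distortion $S(y)$. Most of the converse proof consists in comparing these two observables.

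\subsection{Second-Order Asymptotics}
We use the following condition.
\begin{itemize}
\item[(C1)] The number $W:=\lambda^2\Tr[\tau\Delta(I-P)\Delta]$ is the same for all optimal test channels $\tau$.
\end{itemize}
If $R$ is a minimal purifying system, then $P=I$, so (C1) holds automatically with $W=0$. For a larger reference system, (C1) holds whenever $P$ commutes with $\Delta$ or the optimal test channel is unique. Define the dispersion
\begin{equation}
V:=\Var_\rho(J)+W .
\end{equation}

\begin{theorem}\label{th:excess}
Under (C1), for every $\epsilon\in(0,1)$,
\begin{equation}
\log M^*_{\rm e}(n,D,\epsilon)=n\sR(D)+\sqrt{nV}\,\rQ^{-1}(\epsilon)+o(\sqrt n).
\end{equation}
\end{theorem}
Section~\ref{sec:pe} contains the proof, which includes the case $V=0$. For classical sources we recover the dispersion of~\cite{IK,KV}. The term $W$ is the counterpart of the additional variance that arises for noisy sources~\cite{KV2}.

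\section{Main Results for the Average-Distortion Criterion}\label{sec:avg}
\subsection{Preliminaries}
The average distortion depends on $\Delta$ only through $P\Delta P$. When treating this criterion we therefore replace $R$ by $R_0$, so that $\rho>0$, $\cS=\cH$ and $y=y_0$. We use the following condition.
\begin{itemize}
\item[(C2)] There is only one state $\tau$ with $\tau_R=\rho$ and $F(\tau)=0$, and $\sigma=\tau_B$ has full rank.
\end{itemize}
The first part says that $I(R;B)+\lambda\av\Delta$ has a unique minimizer among the states with marginal $\rho$. If an optimal $\tau$ has $\sigma>0$, then $\tau>0$ by Lemma~\ref{lem:opt}. With $K:=-\log\rho-\log\sigma$, equation \eqref{eq:kkt} then gives
\begin{equation}\label{eq:Fdp}
\log\tau=J-y-K,\qquad F(\theta)=D(\theta\|\tau)-D(\theta_B\|\sigma).
\end{equation}

\begin{lemma}\label{lem:irr}
If an optimal $\tau$ has $\sigma>0$, and $\theta>0$ satisfies $F(\theta)=0$, then $\log\theta-\log\tau$ is an operator on $B$ that commutes with $\Delta$. If the only operators on $B$ that commute with $\Delta$ are scalars, then (C2) holds.
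\end{lemma}
Lemma~\ref{lem:irr} is proved in Appendix~\ref{app:irr}.

\subsection{Second-Order Asymptotics}
Let $\tau_j$ be the eigenvalues of $\tau$, and let $K_{jl}$ be the entries of $K$ in a corresponding eigenbasis. Define
\begin{equation}
\kappa:=\tfrac12\Tr\tau[K,[K,\log\tau]]=\tfrac12\sum_{j,l}|K_{jl}|^2(\tau_j-\tau_l)(\log\tau_j-\log\tau_l).
\end{equation}
Thus $\kappa\ge0$, with equality exactly when $\tau$ commutes with $\rho\otimes\sigma$. Let $-a_1=-2.3381\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

\begin{theorem}\label{th:avg}
Under (C2),
\begin{equation}
\log M^*_{\rm a}(n,D)=n\sR(D)+a_1(\kappa n)^{1/3}+o(n^{1/3}).
\end{equation}
\end{theorem}
Section~\ref{sec:pa} contains the proof. The exponent has the following informal explanation. By \eqref{eq:markov}, $L$ essentially stays below $\log M$, so a spread of $w$ in $L$ wastes about $w$ nats. A spread of only $w$ forces a spread of about $1/w$ in the phase conjugate to $L$, and the resulting distortion costs about $\kappa n/w^2$ nats. The two costs balance at $w\approx(\kappa n)^{1/3}$.

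\begin{corollary}
If $\Delta=\sum_j\Delta_j\otimes|j\rangle\langle j|$, then Theorems~\ref{th:excess} and~\ref{th:avg} also hold for quantum-to-classical codes.
\end{corollary}
\begin{proof}
The converses apply directly. The codes in our achievability proofs come from Lemma~\ref{lem:sim}, where the decoder outputs the $m$-th of $M$ registers that it holds in advance. Measuring all these registers in the basis $\{|j\rangle\}$ does not change the law of $S(\Delta)$, and this can be done before encoding. Given the outcome, the decoder has a fixed codebook, and $T_A$ is in a state that is independent of the source and can be prepared locally. Both criteria are averages over the outcome, so some outcome does at least as well as the original code.
\end{proof}

\subsection{Numerical Examples}
\subsubsection{A Binary Source with Coherence}
Let $\mathsf X,\mathsf Z$ be Pauli matrices. Take $\rho=\frac12(I+r\mathsf X+z\mathsf Z)>0$ and the Hamming observable $\Delta=\frac12(I-\mathsf Z\otimes\mathsf Z)$. Let $t:=1-2D$ satisfy $|z|<t<\sqrt{1-r^2}$, and put
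\[
\alpha:=\frac{\operatorname{artanh}\sqrt{r^2+z^2}}{\sqrt{r^2+z^2}},\qquad
\beta:=\frac{\operatorname{artanh}\sqrt{r^2+t^2}}{\sqrt{r^2+t^2}},\qquad
\rho_\pm:=\tfrac12(I+r\mathsf X\pm t\mathsf Z).
\]
The state $\tau=\sum_\pm\frac12(1\pm z/t)\,\rho_\pm\otimes\frac12(I\pm\mathsf Z)$ has marginal $\rho$ and distortion $D$. It satisfies \eqref{eq:Fdp} with $\lambda=2\beta t$ and $J=(\beta-\alpha)r\mathsf X-\alpha z\mathsf Z+\mathrm{const}$. Data processing gives $F\ge0$, so $\tau$ is optimal. By Lemma~\ref{lem:irr}, a positive definite zero of $F$ can differ from $\tau$ only in the two weights, and these are fixed by the marginal $\rho$. Since the zeros of $F$ form a convex set, (C2) holds. We obtain
\begin{align}
\sR(D)&=H(\rho)-H(\rho_+),\\
V&=(\beta-\alpha)^2r^2+\alpha^2z^2-\big((\beta-\alpha)r^2-\alpha z^2\big)^2,\\
\kappa&=2\alpha^2\beta r^2(t^2-z^2).
\end{align}
For $r=0$ this is the classical binary source. For $rz\ne0$, the operator $J$ does not commute with $\rho$. For instance, $(r,z,D)=(0.6,0.2,0.2)$ gives $\sR\approx0.209$, $V\approx0.083$ and $a_1\kappa^{1/3}\approx1.82$.

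\subsubsection{Entanglement Fidelity}
Let $\psi=\sum_j\sqrt{\rho_j}\,|jj\rangle$ with all $\rho_j>0$, let $B\cong A$, and let $\Delta=I-\psi$. An operator on $B$ that commutes with $\psi$ is a scalar, so both theorems apply. By uniqueness and invariance under the diagonal unitaries $U\otimes\bar U$, the operators $J$ and $\sigma$ are diagonal. If $\rho$ is maximally mixed, the same argument with all unitaries shows that they are scalars. Then $V=\kappa=0$, in agreement with the qubit result of~\cite{DRRW}.

For every other $\rho$ we have $\kappa>0$. Indeed, by \eqref{eq:Fdp}, $\tau=\exp(\log(\alpha\otimes\sigma)+\lambda\psi)$ for some diagonal $\alpha>0$. The Dyson series in $\lambda$ gives
\[
\langle jl|\tau|jl\rangle=\alpha_j\sigma_l+1\{j=l\}\,\rho_j\Psi(\alpha_j\sigma_j),
\]
where $\Psi$ is a positive mixture of powers with exponents in $[0,1]$, and is thus nondecreasing. The two marginal constraints yield $\rho_j\Psi(\alpha_j\sigma_j)=c_0\sigma_j$ and $\alpha_j=\rho_j-c_0\sigma_j$, where $c_0=1-\Tr\alpha>0$. If $\kappa=0$, then $K$ commutes with $\psi$, so $\rho_j\sigma_j$ equals a constant $c_1$. Hence $\Psi(c_1-c_0c_1^2/\rho_j^2)=c_0c_1/\rho_j^2$. The left side is nondecreasing in $\rho_j$ and the right side is strictly decreasing, so all $\rho_j$ are equal.

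\section{Proof of Second-Order Asymptotics for Excess Distortion (Theorem~\ref{th:excess})}\label{sec:pe}
\subsection{Achievability Coding Theorem}\label{sec:ach}
We first state a simulation lemma, which takes the place of a type-covering lemma, and a lemma that linearizes $L$. We then construct a state in which $L$ barely fluctuates, so that the fluctuation of the tilted information appears only in the distortion.

\begin{lemma}\label{lem:sim}
Let $\Theta$ be a state supported on $\Sym(\cH)$ with $\Theta_R=\rho^{\otimes n}$. Let $r\in\mathbb R$ and $\eta:=\Pr_\Theta(L>r)$. For every $M$ there is an $(n,M)$-code whose output $\omega$ satisfies
\begin{equation}
\tfrac12\|\omega-\Theta_{RB}\|_1\le\Big(4\sqrt\eta+c_n\sqrt{e^r/M}\Big)^{1/2}.
\end{equation}
Its decoder holds $M$ copies of $B^n$ and outputs the one named by the message.
\end{lemma}

For a unit vector $\ph\in\cS$, an invariant state $\omega$ and $n\ge2$, define
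\begin{align}
\tilde\ph&:=(1-\tfrac1n)\ph+\tfrac1{nd}I, &\iota_\ph&:=-\log\rho-\log\tilde\ph_B+\log\tilde\ph_E,\\
k_\ph(\omega)&:=n\big(1-\langle\ph|\omega^{(1)}|\ph\rangle\big), &\Gamma&:=-S(\log\rho)-h_R .
\end{align}
Note that $\|\iota_\ph\|\le c\log n$ uniformly in $\ph$, and that $k_\ph(\omega)$ is the expected number of copies not found in the state $\ph$.

\begin{lemma}\label{lem:lin}
The following statements hold uniformly over unit vectors $\ph\in\cS$.
\begin{itemize}
\item[(a)] Let $\omega$ be a state supported on $\Sym(\cS)$. Then $\av\Gamma_\omega\ge nD(\omega^{(1)}_R\|\rho)$, and $\av\Gamma_\omega\le\log c_n$ if $\omega_R=\rho^{\otimes n}$. The operators $L$ and $S(\iota_\ph)$ commute, and
\begin{equation}\label{eq:lin}
\av{|L-S(\iota_\ph)|}_\omega\le\av\Gamma_\omega+c\,(k_\ph(\omega)+1)\log n .
\end{equation}
\item[(b)] Let $w:=\iota_\ph+y_0-J$ and $\mu:=\av w_\ph$. Then
\begin{equation}\label{eq:stat}
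|\mu-F(\ph)|\le2/n,\qquad\|(w-\mu)\ph\|^2\le c\,(F(\ph)+1/n)\log n .
\end{equation}
\end{itemize}
\end{lemma}
These lemmas are proved in Appendices~\ref{app:sim} and~\ref{app:lin}.

Now take $\tau,\ph,x,p$ as in Lemma~\ref{lem:opt}. By part (b) of that lemma,
\begin{equation}\label{eq:e}
e:=(x+y)\ph=(J-\sR)\ph+(I-P)y\ph,\qquad\|e\|^2=V .
\end{equation}
The vectors $x\ph$ and $p\ph$ lie in $\cS$. Also $[J,p]=0$ and $\av{[J,x]}_\ph=-\Tr\rho[J,\log\rho]=0$. Hence $\langle e|x\ph\rangle$ and $\langle e|p\ph\rangle$ are real, and
\begin{equation}\label{eq:comm}
\av{[y,x]}_\ph=0,\qquad\av{[y,p]}_\ph=-\ii .
\end{equation}

Given $b\in\mathbb R$ and a real Schwartz function $\chi$ with $\int\chi^2=1$, define
\begin{equation}\label{eq:Theta}
v^\circ_z:=\chi(S(x)-z)\,\ph^{\otimes n},\qquad v_z:=e^{\ii(z-b)S(p)/n}v^\circ_z,\qquad\Theta:=\int|v_z\rangle\langle v_z|\,dz .
\end{equation}
This describes a weak measurement of $S(x)$ with outcome $z$, followed by a unitary that moves $S(x)$ to about $b$. The outcome has density $\|v_z\|^2$. It is distributed as $S(x)$ in $\ph^{\otimes n}$, minus an independent variable with density $\chi^2$. Let $\ph_s:=e^{\ii sx}\ph$ and write $\chi(t)=(2\pi)^{-1/2}\int\hat\chi(s)e^{\ii st}ds$. By Plancherel's theorem,
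\begin{equation}\label{eq:planch}
v_z^\circ=\frac1{\sqrt{2\pi}}\int\hat\chi(s)e^{-\ii sz}\ph_s^{\otimes n}ds,\qquad
\int|v^\circ_z\rangle\langle v^\circ_z|\,dz=\int|\hat\chi(s)|^2\,|\ph_s\rangle\langle\ph_s|^{\otimes n}ds .
\end{equation}
Each $\ph_s$ has marginals $\rho$, $\sigma$ and $\ph_E$, and $p$ acts only on $BE$. Hence $\Theta$ is a state supported on $\Sym(\cS)$ with $\Theta_R=\rho^{\otimes n}$.

\begin{lemma}\label{lem:clt}
Fix $b_0\in\mathbb R$ and $\delta>0$. Let $b=b_0\sqrt n$, and let $\chi$ be the square root of the $\mathcal N(0,n\delta^2)$ density. Then $k_\ph(\Theta)=O(1)$. The laws of $(S(\iota_\ph)-n\sR)/\sqrt n$ and $S(y)/\sqrt n$ in $\Theta$ converge to $\mathcal N(b_0,\delta^2)$ and $\mathcal N(-b_0,V+\delta^2)$, respectively.
\end{lemma}
Lemma~\ref{lem:clt} is proved in Appendix~\ref{app:clt}. Together with Lemma~\ref{lem:lin}(a), it shows that the law of $(L-n\sR)/\sqrt n$ also converges to $\mathcal N(b_0,\delta^2)$. Apply Lemma~\ref{lem:sim} with $r=n\sR+(b_0+\sqrt\delta)\sqrt n$ and $M=\lceil e^{r+\delta\sqrt n}\rceil$. The resulting codes satisfy
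\begin{equation}
\limsup_{n\to\infty}{\Pr}_\omega(S(\Delta)>nD)\le\rQ\Big(\frac{b_0}{\sqrt{V+\delta^2}}\Big)+2\,\rQ(\delta^{-1/2})^{1/4}.
\end{equation}
If $b_0>\sqrt V\rQ^{-1}(\epsilon)$, the right side is less than $\epsilon$ for all small $\delta$. This proves the upper bound in Theorem~\ref{th:excess}.

\subsection{Converse Coding Theorem}
We need two facts about symmetric states, which are proved in Appendices~\ref{app:loc} and~\ref{app:rep}. The first says that a small random rotation turns any symmetric state into a mixture of almost-product states.

\begin{lemma}\label{lem:loc}
Let $\Omega\in\Sym(\cS)$ be a unit vector and let $\delta\in(0,1]$. There exist a random Hermitian operator $a$ on $\cS$ with $\|a\|\le\delta$ and a random unit vector $v\in\Sym(\cS)$ such that
\begin{equation}
\bE\big[e^{\ii S(a)}|\Omega\rangle\langle\Omega|e^{-\ii S(a)}\big]=\bE|v\rangle\langle v|,\qquad
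\bE\min_\ph k_\ph(v)\le c\Big(\frac1{n\delta^2}+n\delta^2\Big),
\end{equation}
where $c$ depends only on $\dim\cS$.
\end{lemma}

\begin{lemma}\label{lem:rep}
Let $\ph\in\cS$ and $v\in\Sym(\cS)$ be unit vectors, and let $k=k_\ph(v)$. For every Hermitian $a$ on $\cH$,
\begin{equation}\label{eq:conc}
\|(S(a)-n\av a_\ph)v\|\le4\|a\|\sqrt{n(k+1)}.
\end{equation}
For all contractions $U,U'$ on $\cS$, with $Z:=U-U'$,
\begin{equation}\label{eq:rep}
|\av{U^{\otimes n}-U'^{\otimes n}}_v|\le n|\av Z_\ph|+\sqrt{nk}\,\big(\|Z\ph\|+\|Z^\dagger\ph\|\big)+k\|Z\| .
\end{equation}
\end{lemma}

Let $g$ be a smooth nonincreasing function that equals $1$ near $-\infty$ and $0$ near $+\infty$, and put $g_W(t):=\bE\,g(t+\sqrt W\sN)$. Since $g'$ is a Schwartz function, there is a Schwartz function $\check g$ with
\begin{equation}\label{eq:four}
g(u)=g(0)+\int\frac{e^{\ii tu}-1}{\ii t}\,\check g(t)\,dt .
\end{equation}
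The same is true of $g_W$. In particular, both functions are Lipschitz on Hermitian operators in operator norm. The central step of the converse is the following comparison.

\begin{lemma}\label{lem:cmp}
Assume (C1). For every sequence of unit vectors $\Omega\in\Sym(\cS)$ with $\Omega_R=\rho^{\otimes n}$,
\begin{equation}\label{eq:cmp}
\av{g(S(y)/\sqrt n)}_\Omega\le\av{g_W(T/\sqrt n)}_\Omega+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the first expectation exceeds the second by a fixed positive amount along a subsequence. We pass to further subsequences without comment.

\emph{Step 1: Reduction to almost-product states.} Apply Lemma~\ref{lem:loc} with $\delta=n^{-1/2}\log^{-2}n$, and extend $a$ by zero to $\cH$. Let $\Lambda$ be one of $S(y)$, $T$ and $\Gamma$. By Lemma~\ref{lem:h}(c), for each $i$ the operator $\Lambda$ is within $c\log n$ of an operator that acts trivially on copy $i$. Therefore
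\[
\|e^{-\ii S(a)}\Lambda e^{\ii S(a)}-\Lambda\|\le\|[\Lambda,S(a)]\|\le c\,n\delta\log n=c\sqrt n/\log n .
\]
Replacing $\Omega$ by $\bE|v\rangle\langle v|$ thus changes both sides of \eqref{eq:cmp} by $o(1)$. Moreover, $\bE\av\Gamma_v=O(\sqrt n/\log n)$ by Lemma~\ref{lem:lin}(a), and $\bE\min_\ph k_\ph(v)=O(\log^4n)$. By Markov's inequality we can choose, for each $n$, deterministic unit vectors $v$ and $\ph$ with
\begin{equation}\label{eq:good}
k:=k_\ph(v)\le\log^5n,\qquad\av\Gamma_v=o(\sqrt n),
\end{equation}
such that \eqref{eq:cmp} still fails in $v$ by a fixed amount. Lemma~\ref{lem:lin}(a) gives $v^{(1)}_R\to\rho$. Since $k=o(n)$, also $\ph_R\to\rho$.

\emph{Step 2: The dual inequality is nearly tight at $\ph$.} Let $m:=\av y_\ph$, and let $w,\mu$ be as in Lemma~\ref{lem:lin}(b). Apply \eqref{eq:conc} to $y$, $J$ and $\iota_\ph$, and use \eqref{eq:lin} and $[S(J),L]=0$. In the state $v$, each of the events
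\[
|S(y)-nm|\le n^{2/3},\qquad|T-n(m-\mu)|\le n^{2/3}
\]
then has probability tending to one. If $m\ge n^{-1/4}$, the first expectation in \eqref{eq:cmp} tends to $0$. If $m-\mu\le-n^{-1/4}$, the second tends to $1$. Either case is a contradiction. Since $\mu\ge-2/n$, we may therefore assume that $m$, $\mu$ and $F(\ph)$ are all $O(n^{-1/4})$.

Every limit point of $\ph_{RB}$ now has marginal $\rho$, distortion $D$ and $F=0$, so it is an optimal test channel. With $w^\circ:=w-\mu$, condition (C1) and \eqref{eq:stat} give
\begin{equation}\label{eq:near}
\av{y(I-P)y}_\ph\to W,\qquad\|w^\circ\ph\|^2=O(n^{-1/4}\log n).
\end{equation}

\emph{Step 3: Comparison of characteristic functions.} For $t\in\mathbb R$, put $s=t/\sqrt n$ and define two contractions on $\cS$ by
\[
U:=Pe^{\ii sy}P,\qquad U':=e^{\ii s\mu-s^2W/2}\,e^{\ii sJ}e^{-\ii s\iota_\ph}.
\]
For $j\le3$, their $j$-th derivatives in $s$ are $O(\log^jn)$, uniformly in $s$. Since $J-\iota_\ph+\mu=y_0-w^\circ$, Taylor's theorem gives
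\begin{equation}
Z:=U-U'=\ii sw^\circ-\frac{s^2}2\Big(y_0^2-(y_0-w^\circ)^2+Py(I-P)yP-W+[J,\iota_\ph]\Big)+O(|s|^3\log^3n),
\end{equation}
as well as $\|Z-\ii sw^\circ\|\le cs^2\log^2n$ and $\|Z\|\le c|s|\log n$. We have $\av{w^\circ}_\ph=0$. The operator in parentheses has expectation $o(1)$ in $\ph$, by \eqref{eq:near} and because $\av{[J,\iota_\ph]}_\ph=-\Tr\ph_R[J,\log\rho]\to0$. Hence \eqref{eq:rep}, \eqref{eq:good} and \eqref{eq:near} yield
\[
|\av{U^{\otimes n}-U'^{\otimes n}}_v|\le o(1)(|t|+|t|^3),
\]
where $o(1)$ does not depend on $t$. Next, \eqref{eq:lin} and the inequality $|e^{\ii u}-1|^2\le2|u|$ give
\[
\|(e^{-\ii sS(\iota_\ph)}-e^{-\ii sL})v\|\le o(1)|t|^{1/2}.
\]
Finally, $\av{U^{\otimes n}}_v=\av{e^{\ii sS(y)}}_v$ and $e^{\ii sS(J)}e^{-\ii sL}=e^{\ii sT}$. Altogether,
\begin{equation}
\Big|\av{e^{\ii tS(y)/\sqrt n}}_v-e^{\ii t\sqrt n\mu-t^2W/2}\av{e^{\ii tT/\sqrt n}}_v\Big|\le o(1)\big(|t|^{1/2}+|t|^3\big).
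\end{equation}
Inserting this in \eqref{eq:four}, we obtain
\[
\av{g(S(y)/\sqrt n)}_v=\av{g_W(T/\sqrt n+\sqrt n\mu)}_v+o(1).
\]
The function $g_W$ is nonincreasing and Lipschitz, and $\sqrt n\mu\ge-2/\sqrt n$. So \eqref{eq:cmp} holds in $v$, which is a contradiction.
\end{proof}

To finish, suppose that for infinitely many $n$ there is a code with excess-distortion probability at most $\epsilon$ and $\log M\le n\sR+b_0\sqrt n$. Take $\Omega$ from Lemma~\ref{lem:oneshot}. Fix $\delta>0$, and choose $g$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. Then
\begin{align}
1-\epsilon&\le\av{g_W(T/\sqrt n)}_\Omega+o(1)\label{eq:c1}\\
&\le\Big\langle g_W\Big(\frac{S(J)-n\sR}{\sqrt n}-b_0-\delta\Big)\Big\rangle_{\rho^{\otimes n}}+o(1)\label{eq:c2}\\
&\le\Pr\big(\sqrt V\sN\le b_0+2\delta\big)+o(1).\label{eq:c3}
\end{align}
Here \eqref{eq:c1} follows from Lemma~\ref{lem:cmp}, \eqref{eq:c2} from \eqref{eq:markov} with $\gamma=\delta\sqrt n$, and \eqref{eq:c3} from the classical central limit theorem for $S(J)$. Letting $\delta\downarrow0$ gives $b_0\ge\sqrt V\rQ^{-1}(\epsilon)$, also when $V=0$. This proves Theorem~\ref{th:excess}.

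\section{Proof of Second-Order Asymptotics for Average Distortion (Theorem~\ref{th:avg})}\label{sec:pa}
Under (C2), the states $\rho$, $\sigma$, $\tau$ and $\ph_E$ all have full rank.

\subsection{Achievability Coding Theorem}
We use the state \eqref{eq:Theta} with a narrower measurement. The lowest Dirichlet eigenvalue of $-d^2/dq^2+q$ on $(0,\infty)$ is $a_1$. By scaling, for any $b_0>a_1\kappa^{1/3}$ there is a real $f\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{eq:airy}
\int f^2=1,\qquad\int\big(\kappa f'(q)^2+qf(q)^2\big)\,dq<b_0 .
\end{equation}
Put $b=b_0n^{1/3}$ and $\beta=n^{-0.3}$. Let $\chi$ be the convolution of $\chi_0(t):=n^{-1/6}f(-t/n^{1/3})$ with the $\mathcal N(0,\beta^{-2})$ density, normalized in $L^2$. Since $\beta^{-1}=o(n^{1/3})$, the normalizing factor tends to one, and
\begin{equation}\label{eq:mom}
\int t\chi^2=-n^{1/3}\Big(\int qf^2+o(1)\Big),\quad\int s^2|\hat\chi|^2=n^{-2/3}\Big(\int f'^2+o(1)\Big),\quad\int|s|^3|\hat\chi|^2=O(n^{-1}).
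\end{equation}

We first compute the distortion. The state $\ph_s$ purifies $\tau_s:=e^{\ii sK}\tau e^{-\ii sK}$, which has the same marginals and entropy as $\tau$. By \eqref{eq:Fdp},
\begin{equation}\label{eq:kin}
\av y_{\ph_s}=F(\tau_s)=D(\tau_s\|\tau)=\kappa s^2+O(|s|^3).
\end{equation}
Let $u:=(z-b)/n$, so that $\bE u^2=O(1/n)$. By \eqref{eq:comm},
\[
e^{-\ii up}ye^{\ii up}=y+u+uy'+O(u^2),\qquad y':=\ii[y,p]-I,\qquad\av{y'}_\ph=0 .
\]
Since $\|S(y')\ph_s^{\otimes n}\|^2=O(n+n^2s^2)$, equations \eqref{eq:planch} and \eqref{eq:mom} give $\int\|S(y')v_z^\circ\|^2dz=O(n^{4/3})$. By the Cauchy--Schwarz inequality, the term $uy'$ contributes $O(n^{1/6})$ to $\av{S(y)}_\Theta$. Therefore
\begin{align}
\av{S(y)}_\Theta&=n\int|\hat\chi(s)|^2\av y_{\ph_s}ds+\bE[z-b]+O(n^{1/6})\\
&=n^{1/3}\Big(\int(\kappa f'^2+qf^2)-b_0+o(1)\Big),\label{eq:neg}
\end{align}
where \eqref{eq:neg} follows from \eqref{eq:mom} and \eqref{eq:kin}. By \eqref{eq:airy}, this tends to $-\infty$. The rate is controlled by the next lemma, which is proved in Appendix~\ref{app:tail}.

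\begin{lemma}\label{lem:tail}
The probability $\Pr_\Theta(L>n\sR+b+2n^{0.32})$ decays faster than every power of $n$.
\end{lemma}
Apply Lemma~\ref{lem:sim} with $r=n\sR+b+2n^{0.32}$ and $M=\lceil\exp(r+n^{0.32})\rceil$. The simulation error also decays faster than every power of $n$. By \eqref{eq:neg}, the code has $\av{S(y)}_\omega\le0$ for large $n$. Since $\log M=n\sR+b_0n^{1/3}+o(n^{1/3})$, the upper bound follows.

\subsection{Converse Coding Theorem}\label{sec:avgconv}
Consider optimal codes, for which $\log M\le n\sR+O(n^{1/3})$. Take $\Omega$ from Lemma~\ref{lem:oneshot}. Expectations without a subscript are taken in $\Omega$. Define the observable
\[
q:=n^{-1/3}\big(\log M+\log(nc_n)-L\big).
\]
Then $\|q\|=O(n^{2/3})$, and $\Pr(q<0)\le1/n$ by \eqref{eq:markov}.

Measure a fixed observable on each of $R_1B_1,\dots,R_nB_n$, with outcomes $Z_1,\dots,Z_n$. Let $\theta_i$ be the state of $R_iB_i$ given $Z^{i-1}$, and let $\Phi:=\sum_i\bE F(\theta_i)\ge0$. The chain rule and data processing give $H(R^n|B^n)\le\sum_iH(R_i|B_iZ^{i-1})$. Using $\av{S(y)}\le0$ and Lemma~\ref{lem:h}(a), we get
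\[
\Phi\le I(R^n;B^n)-n\sR\le\av L-n\sR+O(\log n).
\]
Equivalently,
\begin{equation}\label{eq:budget}
\frac{\log M-n\sR}{n^{1/3}}\ge\av q+\frac\Phi{n^{1/3}}-o(1).
\end{equation}
Since $\av q\ge-o(1)$, this settles the case $\kappa=0$ and shows that $\Phi=O(n^{1/3})$. Assume from now on that $\kappa>0$.

By symmetry, the state of $R_i\cdots R_n$ given $Z^{i-1}$ depends only on the type of $Z^{i-1}$. The systems $R_j$ are independent, so
\[
(n-i+1)\,I(R_i;Z^{i-1})\le I(R_i\cdots R_n;Z^{i-1})\le d\log(n+1).
\]
Thus $\sum_i\bE D((\theta_i)_R\|\rho)=O(\log^2n)$. By (C2), the continuous function $F(\theta)+D(\theta_R\|\rho)$ vanishes only at $\tau$. Hence, for every neighborhood $\mathcal O$ of $\tau$,
\begin{equation}\label{eq:far}
\bE\,\#\{i:\theta_i\notin\mathcal O\}=O(n^{1/3}).
\end{equation}
If the measured observable is $a$, then $S(a)$ has the law of $\sum_iZ_i$, and $Z_i-\Tr\theta_ia$ are bounded martingale differences. So \eqref{eq:far} implies the law of large numbers
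\begin{equation}\label{eq:lln}
\|(S(a)/n-\Tr\tau a)\,\Omega\|\to0\qquad\text{for every Hermitian $a$ on $RB$}.
\end{equation}

Now choose the measured observable to be $G:=\ii[K,\log\tau]$. It satisfies $\Tr\tau G=0$ and $\Tr\tau\,\ii[G,K]=2\kappa$. The next two lemmas are proved in Appendices~\ref{app:quad} and~\ref{app:ccr}. The first strengthens the dual inequality near $\tau$. The second says that $S(G)$ is conjugate to $L$.

\begin{lemma}\label{lem:quad}
For every $\delta>0$ there is a neighborhood $\mathcal O$ of $\tau$ in which $(\Tr\theta G)^2\le4(\kappa+\delta)F(\theta)$.
\end{lemma}

\begin{lemma}\label{lem:ccr}
Let $g\in C_c^\infty(\mathbb R)$ be real. Then $\|[S(G),g(q)]\|=O(n^{2/3}\log n)$. Given \eqref{eq:lln}, we also have
\begin{equation}\label{eq:ccr}
\av{\ii[S(G),g(q)]}=-n^{2/3}\big(2\kappa\av{g'(q)}+o(1)\big).
\end{equation}
\end{lemma}

Fix $\delta$, $\mathcal O$ and $g$ as in these lemmas, and write
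\[
\sum_iZ_i=\sum_i(Z_i-\Tr\theta_iG)+\sum_{i:\,\theta_i\in\mathcal O}\Tr\theta_iG+\sum_{i:\,\theta_i\notin\mathcal O}\Tr\theta_iG .
\]
The first sum has second moment $O(n)$. The second has second moment at most $4(\kappa+\delta)n\Phi$, by Lemma~\ref{lem:quad} and the Cauchy--Schwarz inequality. The third is $O(n)$, and its absolute value has mean $O(n^{1/3})$ by \eqref{eq:far}. It follows that $\|S(G)\Omega\|=O(n^{2/3})$. With $t_n:=n^{2/3}\log^2n$, the third sum truncated at $t_n$ has second moment $O(t_nn^{1/3})$, so
\begin{equation}\label{eq:trunc}
\big\|S(G)\,1\{|S(G)|\le t_n\}\,\Omega\big\|\le\sqrt{4(\kappa+\delta)n\Phi}+o(n^{2/3}).
\end{equation}
By the first assertion of Lemma~\ref{lem:ccr}, $\|S(G)g(q)\Omega\|=O(n^{2/3}\log n)$. Hence
\begin{equation}\label{eq:rest}
\big|\av{S(G)\,1\{|S(G)|>t_n\}\,g(q)}\big|\le\|S(G)\Omega\|\,\|S(G)g(q)\Omega\|/t_n=o(n^{2/3}).
\end{equation}
Combining \eqref{eq:ccr}, \eqref{eq:trunc} and \eqref{eq:rest}, we obtain
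\begin{align}
-\kappa\av{g'(q)}&\le n^{-2/3}|\av{S(G)g(q)}|+o(1)\\
&\le\sqrt{4(\kappa+\delta)\,n^{-1/3}\Phi\,\av{g(q)^2}}+o(1)\\
&\le n^{-1/3}\Phi+(\kappa+\delta)\av{g(q)^2}+o(1).
\end{align}
Substitute this into \eqref{eq:budget}. The event $q<0$ contributes $o(1)$, and $\delta$ is arbitrary. Therefore
\begin{equation}\label{eq:ric}
\liminf_{n\to\infty}\frac{\log M-n\sR}{n^{1/3}}\ge\inf_{t\ge0}\big\{t-\kappa g'(t)-\kappa g(t)^2\big\}.
\end{equation}

It remains to choose $g$. Let $b_0<a_1\kappa^{1/3}$. The function $f(t):=\mathrm{Ai}((t-b_0)/\kappa^{1/3})$ is positive on a neighborhood of $[0,\infty)$, and $g_0:=f'/f$ satisfies $t-\kappa g_0'-\kappa g_0^2=b_0$ there. The standard expansion $\mathrm{Ai}'(t)/\mathrm{Ai}(t)=-\sqrt t+O(1/t)$ shows that $g_0=O(\sqrt t)$ and $g_0'=O(1/\sqrt t)$ as $t\to\infty$. On $[0,\infty)$, let $g(t)=\zeta(t/t_0)g_0(t)$, where $\zeta$ is a smooth cutoff with values in $[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Extend $g$ to a function in $C_c^\infty(\mathbb R)$. Then $g^2\le g_0^2$ and $|g'-g_0'|=O(t_0^{-1/2})$ on $[0,\infty)$, so the right side of \eqref{eq:ric} is at least $b_0-O(t_0^{-1/2})$. Letting $t_0\to\infty$ and then $b_0\uparrow a_1\kappa^{1/3}$ proves Theorem~\ref{th:avg}.

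\section{Conclusion}\label{sec:con}
We constructed a quantum distortion-tilted information and used it to find the second-order terms of entanglement-assisted and quantum-to-classical lossy compression. Under excess distortion, the Gaussian approximation holds as it does classically. Under average distortion, noncommutativity produces a term of order $n^{1/3}$.

Our results leave out the endpoints $D_{\min}$ and $D_{\max}$, non-minimal reference systems for which (C1) fails, and the average-distortion criterion when (C2) fails. We have also not determined the third-order term in Theorem~\ref{th:excess}. Theorem~\ref{th:avg} suggests that it can have order $n^{1/3}$, unlike the classical term in~\cite{Tan}.

\appendix
\subsection{Proof of Lemma~\ref{lem:opt}}\label{app:opt}
For a state $\rho'$ on $R_0$ and $D'\in\mathbb R$, let $\Xi(\rho',D')$ be the minimum of $D(\theta\|\rho\otimes\theta_B)$ subject to $\theta_R=\rho'$ and $\Tr\theta\Delta\le D'$. This function is convex, and $\Xi(\rho,\cdot)=\sR(\cdot)$. It is finite near $(\rho,D)$, because conjugating a state that attains $D_{\min}$ by $\rho'^{1/2}\rho^{-1/2}$ gives a feasible state. Hence it has a subgradient at $(\rho,D)$, which we write as
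\[
\Xi(\rho',D')\ge\Tr\rho'J-\lambda(D'-D),\qquad\Tr\rho J=\sR .
\]
Every subgradient gives a pair satisfying \eqref{eq:dual}. Now fix any pair satisfying \eqref{eq:dual}. Evaluating $F$ at a product state that attains $D_{\max}$ gives $\lambda(D_{\max}-D)\ge\sR$, so $\lambda>0$.

(a) We have $0\le F(\tau)=\lambda(\Tr\tau\Delta-D)\le0$. Let $\pi:=\rho\otimes\sigma$ and $\theta_t:=(1-t)\tau+t\pi$. The marginals of $\theta_t$ do not depend on $t$, and
\[
H(\theta_t)\ge(1-t)H(\tau)+tH(\pi)+tD(\pi\|\theta_t).
\]
If $\supp\tau$ were smaller than $\supp\pi$, then $D(\pi\|\theta_t)\to\infty$ as $t\downarrow0$. This would give $F(\theta_t)<0$ for small $t$.

(b) The proof of Lemma~\ref{lem:lin}(b) uses only \eqref{eq:dual}. Apply it to our fixed $\ph$, for which $F(\ph)=0$, and let $n\to\infty$. Since $\iota_\ph\ph\to(x+\sR)\ph$, we obtain the first identity. It is equivalent to \eqref{eq:kkt} because $(\log\ph_E)\ph=(\log\tau)\ph$.

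(c) Let $\mathcal K:=\{C\ph: C\text{ Hermitian on }R_0\}$. If $x\ph=C\ph$ for such a $C$, then $\log\tau=(C+\sR+\log\rho)+\log\sigma$ on $\supp\tau=R_0\otimes\supp\sigma$. Then $\tau$ is a product state, which contradicts $\sR>0$. So $x\ph\notin\mathcal K$.

Suppose that $\av{[x,p]}_\ph=0$ for all Hermitian $p$ on $BE$. Then $\Tr_R|x\ph\rangle\langle\ph|$ is Hermitian. View $\ph$ and $x\ph$ as matrices $\mathsf A$ and $\mathsf B$ with rows indexed by $BE$ and columns by $R_0$. Then $\mathsf A$ is injective and $\mathsf B\mathsf A^\dagger=\mathsf A\mathsf B^\dagger$. It follows that $\mathsf B=\mathsf A\mathsf C$ with $\mathsf C=\mathsf B^\dagger\mathsf A(\mathsf A^\dagger\mathsf A)^{-1}$, and substituting back shows that $\mathsf C$ is Hermitian. This means $x\ph\in\mathcal K$, a contradiction. Centering and rescaling a $p$ with $\av{[x,p]}_\ph\ne0$ proves (c).

Finally, apply (b) to two pairs $(\lambda,J)$ and $(\lambda',J')$. If $\lambda\ne\lambda'$, eliminating $P(\Delta-D)\ph$ gives $x\ph\in\mathcal K$. So $\lambda=\lambda'$, and then $(J-J')\ph=0$ gives $J=J'$. The subgradient of $\Xi$ is thus unique. Hence $\Xi$ is differentiable at $(\rho,D)$ and $\lambda=-\sR'(D)$.

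\subsection{Proof of Lemma~\ref{lem:h}}\label{app:h}
We use standard facts from~\cite{FH,OV}.

(a) Each $\Pi_\nu^X$ is a linear combination of permutations, so it commutes with invariant operators. On its range, $\xi$ has the form $\xi_\nu\otimes I_{\cV_\nu}$, so the eigenvalues of $\xi$ there are at most $1/\dim\cV_\nu$. This gives $\xi\le e^{-h_X}$ and $\av{h_X}_\xi\le H(\xi)$. The multiplicity of $\cV_\nu$ in $X^{\otimes n}$ is at most $\dim\cU_\nu$. Hence
\[
\Tr e^{-h_X}\le\sum_\nu(\dim\cU_\nu)^2=\dim\Sym(\mathbb C^{d^2})\le c_n .
\]
The remaining bound follows from $D(\xi\|e^{-h_X}/\Tr e^{-h_X})\ge0$.

(b) On a symmetric vector, permuting the copies of $E$ by $\pi$ has the same effect as permuting the copies of $RB$ by $\pi^{-1}$. Since $\pi$ and $\pi^{-1}$ are conjugate, $\Pi_\nu^E$ and $\Pi_\nu^{RB}$ agree on $\Sym(\cH)$. The operators $h_R,h_B,h_E,h_{RB}$ commute by (a), and the claim follows.

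(c) The restriction of $\cV_\nu$ to permutations of $n-1$ letters is the sum of the $\cV_{\nu'}$ over the diagrams $\nu'$ obtained by removing a box. On $\cV_{\nu'}$, the Jucys--Murphy element $\sum_{i<n}(i\;n)$ equals the content of the removed box, which lies in $[1-d,n-1]$. The hook-content formula
\[
\frac{\dim\cU_\nu}{\dim\cV_\nu}=\frac1{n!}\prod_{\square\in\nu}\big(d+\mathrm{content}(\square)\big)
\]
now gives \eqref{eq:JM} and the bound on the spectrum. In an invariant state, $\nu'$ has conditional probability $\dim\cV_{\nu'}/\dim\cV_\nu$ given $\nu$. So the conditional mean of $Y_X^{-1}$ is $\sum_{\nu'}\dim\cU_{\nu'}/\dim\cU_\nu$. This is at most $d$, because each $\cU_{\nu'}$ occurs in $\cU_\nu\otimes(\mathbb C^d)^*$ by Pieri's rule.

\subsection{Proof of Lemma~\ref{lem:oneshot}}\label{app:oneshot}
Let $\omega^m$ be the subnormalized state of $R^nT_B$ for message $m$, and let $\varsigma$ be the initial state of $T_B$. Then $\sum_m\omega^m=\rho^{\otimes n}\otimes\varsigma$, so each $\omega^m$ is bounded by this product. Hence
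\[
\omega=\sum_m\mathcal D_m(\omega^m)\le M\rho^{\otimes n}\otimes\xi,\qquad\xi:=\frac1M\sum_m\mathcal D_m(\varsigma).
\]
Averaging over permutations makes $\omega$ and $\xi$ invariant. It preserves this inequality, the marginal $\omega_R$ and the law of $S(\Delta)$. The canonical purification $\Omega$ of the averaged state lies in $\Sym(\cS)$. By Lemma~\ref{lem:h}, $\omega\le Me^{-h_R-h_B}$ and
\[
\av{e^L}_\Omega=\Tr\omega\,e^{h_R+h_B-h_{RB}}\le M\Tr e^{-h_{RB}}\le Mc_n .
\]
Markov's inequality gives \eqref{eq:markov}. A union bound for the commuting pair $S(J),L$ gives \eqref{eq:oneshot}.

\subsection{Proof of Lemma~\ref{lem:irr}}\label{app:irr}
Petz's theorem~\cite{Petz} states that positive definite states with $D(\theta\|\tau)=D(\theta_B\|\tau_B)$ satisfy $\theta^{\ii t}\tau^{-\ii t}=\theta_B^{\ii t}\tau_B^{-\ii t}$ for all real $t$. It applies by \eqref{eq:Fdp}. The first derivative at $t=0$ gives $C:=\log\theta-\log\tau=\log\theta_B-\log\sigma$. The second gives $[C,\log\tau]=[C,\log\sigma]$. Since $\log\tau-\log\sigma=J+\log\rho-y$ and $C$ acts on $B$, we get $[C,\Delta]=0$.

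For the second assertion, let $\tau$ be optimal. By \eqref{eq:kkt}, $\Delta$ preserves $\supp\tau=R\otimes\supp\sigma$. So the support projection of $\sigma$ commutes with $\Delta$, and $\sigma>0$. If $F(\theta)=0$, then $(\theta+\tau)/2$ is a positive definite zero of $F$ by convexity. The corresponding $C$ is a scalar, so $\theta=\tau$.

\subsection{Proof of Lemma~\ref{lem:sim}}\label{app:sim}
We use the convex-split protocol of~\cite{ADJ}, with a weighted norm estimate as in~\cite{CG}. Let $\pi_X:=e^{-h_X}/\Tr e^{-h_X}$, $\Pi:=1\{h_R+h_B-h_{RB}\le r\}$ and $\omega':=\Pi\Theta_{RB}\Pi$. The gentle measurement lemma and Lemma~\ref{lem:h} give
\begin{equation}\label{eq:dom}
\|\omega'-\Theta_{RB}\|_1\le2\sqrt\eta,\qquad\omega'\le\Pi e^{-h_{RB}}\le c_n^2e^r\,\pi_R\otimes\pi_B .
\end{equation}
Take $M$ registers isomorphic to $B^n$. For an operator $\xi$ on $R^nB^n$, let $\xi^{[m]}$ be $\xi$ on $R^n$ and register $m$, tensored with $\pi_B$ on the other registers. Let $\pi:=\pi_R\otimes\pi_B^{\otimes M}$ and $(a,a')_\pi:=\Tr a^\dagger\pi^{-1/2}a'\pi^{-1/2}$. H\"older's inequality gives $\|a\|_1^2\le(a,a)_\pi$.

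The operator $a_m:=(\omega'-\omega'_R\otimes\pi_B)^{[m]}$ has zero partial trace over register $m$. It is therefore orthogonal to $a_l$ for $l\ne m$, and to $\omega'_R\otimes\pi_B^{\otimes M}$. By \eqref{eq:dom}, $(a_m,a_m)_\pi\le(\omega'^{[m]},\omega'^{[m]})_\pi\le c_n^2e^r$. The triangle inequality now gives
\begin{equation}
\Big\|\frac1M\sum_m\Theta_{RB}^{[m]}-\rho^{\otimes n}\otimes\pi_B^{\otimes M}\Big\|_1\le4\sqrt\eta+c_n\sqrt{e^r/M}=:\eta' .
\end{equation}
Let the parties share $M$ purifications of $\pi_B$, so that the encoder holds a purification of $\rho^{\otimes n}\otimes\pi_B^{\otimes M}$. The mixture above has a purification $M^{-1/2}\sum_m|m\rangle|\vartheta_m\rangle$, where $\vartheta_m$ purifies $\Theta^{[m]}_{RB}$. By Uhlmann's theorem and the Fuchs--van de Graaf inequalities, an isometry at the encoder produces this vector within trace distance $\sqrt{\eta'}$. The encoder measures and sends $m$, and the decoder outputs register $m$.

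\subsection{Proof of Lemma~\ref{lem:lin}}\label{app:lin}
We use the bound
\begin{equation}\label{eq:reg}
-\log\tilde\ph\le(I-\ph)\log(nd)+2/n .
\end{equation}

(a) For $X\in\{B,E\}$, put $\Gamma_X:=-S(\log\tilde\ph_X)-h_X$. By Lemma~\ref{lem:h}(a), all terms of $L$ and $S(\iota_\ph)$ commute, and $\Gamma,\Gamma_B,\Gamma_E$ are positive semidefinite on $\cS^{\otimes n}$. The same lemma gives $0\le\av\Gamma_\omega-D(\omega_R\|\rho^{\otimes n})\le\log c_n$. With subadditivity of entropy, this proves the assertions about $\Gamma$. Similarly, by data processing and \eqref{eq:reg},
\[
\av{\Gamma_X}_\omega\le D(\omega\|\tilde\ph^{\otimes n})+\log c_n\le k_\ph(\omega)\log(nd)+2+\log c_n .
\]
Since $L-S(\iota_\ph)=\Gamma_E-\Gamma_B-\Gamma$, we obtain \eqref{eq:lin}.

(b) For every unit vector $\phi\in\cS$,
\[
\av w_\phi-F(\phi)=D(\phi_B\|\tilde\ph_B)-D(\phi_E\|\tilde\ph_E).
\]
By data processing and \eqref{eq:reg}, both divergences lie between $0$ and $(1-|\langle\phi|\ph\rangle|^2)\log(nd)+2/n$. Taking $\phi=\ph$ gives the first bound. Let $\zeta:=\|(w-\mu)\ph\|$, which we may assume to be positive. Take $\phi=\ph\cos t-\zeta^{-1}(w-\mu)\ph\sin t$. Since $F(\phi)\ge0$,
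\[
0\le\mu+2/n-2\zeta\sin t\cos t+\big(2\|w\|+\log(nd)\big)\sin^2t\qquad\text{for all }t .
\]
The right side is a quadratic form in $(\cos t,\sin t)$. Its determinant is nonnegative, so $\zeta^2\le c(\mu+2/n)\log n$.

\subsection{Proof of Lemma~\ref{lem:clt}}\label{app:clt}
Let $\ph^\perp_1$ be $I-\ph$ on the first copy. For every Hermitian $a$ and every vector $v$, we have $\|\ph_1^\perp e^{\ii S(a)}v\|\le\|\ph_1^\perp v\|+\|a\|\|v\|$. Using this twice, together with \eqref{eq:planch}, we get
\[
k_\ph(\Theta)=n\int\|\ph_1^\perp v_z\|^2dz\le2n\|x\|^2\int s^2|\hat\chi|^2+\frac{2\|p\|^2}n\,\bE(z-b)^2=O(1).
\]

Let $a$ be $\iota_\ph-\sR$ or $y$. Then $\|a\|=O(\log n)$ and $\av a_\ph=O(1/n)$. Moreover $a\ph\to\vartheta x\ph+e'$, where $(\vartheta,e')=(1,0)$ in the first case and $(\vartheta,e')=(-1,e)$ in the second. Hence $\av{[a,x]}_\ph\to0$ and $\av{[a,p]}_\ph\to\ii\vartheta$.

For finitely many Hermitian $a^j$ with norms $O(\log n)$, means $O(1/n)$ and $\|a^j\ph\|=O(1)$, a Taylor expansion on a single copy gives
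\[
\Big\langle\prod_je^{\ii S(a^j)/\sqrt n}\Big\rangle_{\ph^{\otimes n}}=\exp\Big(-\tfrac12\Big\|\sum_ja^j\ph\Big\|^2-\tfrac12\sum_{j<l}\av{[a^j,a^l]}_\ph\Big)+o(1).
\]
For the ordered list $s'x,\,-up,\,ta,\,up,\,sx$, the limit is $e^{-\ii\vartheta ut}\,\bE e^{\ii(s+s')\xi+\ii t\alpha}$. Here $(\xi,\alpha)$ is a centered Gaussian vector whose covariance is the Gram matrix of $x\ph$ and $\vartheta x\ph+e'$, which is real. Let $\gamma_\delta$ be the $\mathcal N(0,\delta^2)$ density. The Fourier representation in \eqref{eq:planch} and dominated convergence show that, for each fixed $z$,
\[
\sqrt n\,\langle v_{z\sqrt n}|e^{\ii tS(a)/\sqrt n}|v_{z\sqrt n}\rangle\to e^{\ii t\vartheta(b_0-z)}\,\bE\big[\gamma_\delta(\xi-z)e^{\ii t\alpha}\big].
\]
At $t=0$, both sides are probability densities in $z$, and the left side at $t=0$ dominates its modulus at every $t$. By Scheff\'e's lemma we may integrate over $z$. The limiting law of $S(a)/\sqrt n$ is thus that of $\alpha-\vartheta\xi+\vartheta b_0+\delta\sN$, with $\sN$ independent. This law is $\mathcal N(\vartheta b_0,\|e'\|^2+\delta^2)$, and \eqref{eq:e} completes the proof.

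\subsection{Proof of Lemma~\ref{lem:loc}}\label{app:loc}
Let $g^1,\dots,g^m$ be a Hilbert--Schmidt orthonormal basis of the Hermitian operators on $\cS$. For $s\in\mathbb R^m$, let $a(s):=\sum_js_jg^j$. Choose a smooth real function $\chi$ supported in $|s|\le\delta$, with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le c/\delta^2$. Put
\[
\Psi(s):=\chi(s)e^{\ii S(a(s))}\Omega,\qquad\hat\Psi(z):=(2\pi)^{-m/2}\int e^{-\ii s\cdot z}\Psi(s)\,ds .
\]
Draw $s$ with density $\chi^2$ and set $a=a(s)$. Draw $z$ with density $\|\hat\Psi(z)\|^2$ and set $v=\hat\Psi(z)/\|\hat\Psi(z)\|$. Plancherel's theorem gives the first assertion.

On a single copy,
\[
-\ii(\partial_je^{\ii a(s)})e^{-\ii a(s)}=\int_0^1e^{\ii ta(s)}g^je^{-\ii ta(s)}dt,
\]
which is within $\delta$ of $g^j$ when $|s|\le\delta$. Hence
\[
\bE\Var_v(S(g^j))\le\int\|(S(g^j)-z_j)\hat\Psi\|^2dz=\int\|(S(g^j)+\ii\partial_j)\Psi\|^2ds\le2c/\delta^2+2n^2\delta^2 .
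\]
On the other hand, $\sum_jg^j\otimes g^j$ is the swap and $\sum_j(g^j)^2\ge I$. So $\sum_jS(g^j)^2\ge n^2$ on $\Sym(\cS)$, and
\[
\sum_j\Var_v(S(g^j))\ge n^2\big(1-\Tr(v^{(1)})^2\big)\ge n^2\big(1-\|v^{(1)}\|\big)=n\min_\ph k_\ph(v).
\]
The last two displays give the second assertion.

\subsection{Proof of Lemma~\ref{lem:rep}}\label{app:rep}
Let $\ph^\perp:=I-\ph$, so that $\|\ph_i^\perp v\|=\sqrt{k/n}$ for each $i$. Put $a':=a-\av a_\ph$ and $f:=|a'\ph\rangle\langle\ph|$. Then $a'=f+a'\ph^\perp$ and $f^\dagger=f^\dagger\ph^\perp$. Both $\|S(a'\ph^\perp)v\|$ and $\|S(f^\dagger)v\|$ are therefore at most $\|a'\|\sqrt{nk}$. Also
\[
\|S(f)v\|^2=\|S(f^\dagger)v\|^2+\av{S([f^\dagger,f])}_v\le\|a'\|^2n(k+1).
\]
Since $\|a'\|\le2\|a\|$, this proves \eqref{eq:conc}.

For \eqref{eq:rep}, replace one factor at a time, as in Lindeberg's method. This gives $U^{\otimes n}-U'^{\otimes n}=\sum_iC_iZ_i$, where $C_i$ is a contraction on the copies other than $i$. Insert $\ph_i+\ph_i^\perp$ on both sides of $Z_i$. The four resulting expectations are bounded by $|\av Z_\ph|$, $\|Z\ph\|\sqrt{k/n}$, $\|Z^\dagger\ph\|\sqrt{k/n}$ and $\|Z\|k/n$. Now sum over $i$.

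\subsection{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
Here let $\Gamma_E:=-S(\log\ph_E)-h_E$. By Lemma~\ref{lem:h}(a), $L\le n\sR+S(x)+\Gamma_E$, and these operators commute. By Hoeffding's inequality and the Gaussian tails of $\chi$, the outcomes $|z|>n^{0.55}$ have probability at most $e^{-cn^{0.1}}$ for large $n$. For the other outcomes, $u=(z-b)/n$ is $O(n^{-0.45})$. We show that, uniformly over these outcomes,
\begin{equation}\label{eq:expmom}
\|e^{\beta(S(x)-b)}v_z\|=O(1),\qquad\|e^{\Gamma_E/4}v_z\|\le e^{cn^{0.1}}.
\end{equation}
The lemma then follows from Markov's inequality, applied to the events $S(x)>b+n^{0.32}$ and $\Gamma_E>n^{0.32}$, and integration over $|z|\le n^{0.55}$.

Let $\chi_\beta(t):=e^{\beta t}\chi(t)$. Since $\chi_0$ is supported in $(-\infty,0]$ and has $L^1$ norm $O(n^{1/6})$, both $|\hat\chi(s)|$ and $|\hat\chi_\beta(s)|$ are at most $cn^{1/6}e^{-s^2/(2\beta^2)}$. With $C:=e^{\beta u}e^{\beta x}e^{\ii up}e^{-\beta x}$, we have
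\[
e^{\beta(S(x)-b)}v_z=C^{\otimes n}\chi_\beta(S(x)-z)\ph^{\otimes n}=\frac1{\sqrt{2\pi}}\int\hat\chi_\beta(s)e^{-\ii sz}(C\ph_s)^{\otimes n}ds .
\]
As a smooth function of $(\beta,u)$, the operator $C^\dagger C$ equals $I$ when $\beta=0$ or $u=0$. Computing the mixed derivative gives
\[
C^\dagger C=I+2\beta u\,(I+\ii[x,p])+O\big(\beta|u|(\beta+|u|)\big).
\]
The operator $I+\ii[x,p]$ has mean zero in $\ph$, and hence mean $O(|s|)$ in $\ph_s$. Therefore $\|C\ph_s\|^n\le\exp(cn^{0.25}(\beta+|s|))$. Since $n^{0.25}\beta\to0$, the first bound in \eqref{eq:expmom} follows.

The vector $v_z$ is likewise an integral of the vectors $(e^{\ii up}\ph_s)^{\otimes n}$, with weight $\hat\chi(s)e^{-\ii sz}/\sqrt{2\pi}$. The $E$-marginal $\varsigma$ of $e^{\ii up}\ph_s$ is $\ph_E+O(|u|)$, uniformly in $s$. So $\Tr\varsigma^2\ph_E^{-1}=1+O(u^2)$. By the Cauchy--Schwarz inequality,
\[
\Tr\varsigma^{\otimes n}e^{\Gamma_E/2}=\Tr(\varsigma\ph_E^{-1/2})^{\otimes n}e^{-h_E/2}\le(\Tr\varsigma^2\ph_E^{-1})^{n/2}c_n^{1/2}\le e^{cn^{0.1}}.
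\]
The triangle inequality gives the second bound in \eqref{eq:expmom}.

\subsection{Proof of Lemma~\ref{lem:quad}}\label{app:quad}
For $\theta$ near $\tau$, put $C:=\log\rho+\log\theta_B+J-y$ and $\hat\theta:=e^C/\Tr e^C$. By \eqref{eq:Fdp}, $\hat\theta\to\tau$ as $\theta\to\tau$. By \eqref{eq:dual},
\[
-\log\Tr e^C=\Tr\hat\theta(\log\hat\theta-C)=F(\hat\theta)+D(\hat\theta_B\|\theta_B)\ge0 .
\]
Hence $F(\theta)=D(\theta\|\hat\theta)-\log\Tr e^C\ge D(\theta\|\hat\theta)$.

The state $\tau_s=e^{\ii sK}\tau e^{-\ii sK}$ satisfies $\log\tau_s=\log\tau+sG+O(s^2)$. So the second derivative of $\log\Tr\exp(\log\tau+sG)$ at $s=0$ equals $\Tr G\,\ii[K,\tau]=2\kappa$. By continuity and the Gibbs variational principle,
\[
s\Tr(\theta-\hat\theta)G\le D(\theta\|\hat\theta)+(\kappa+\delta/2)s^2
\]
for all $(\theta,s)$ near $(\tau,0)$. Taking $s=\Tr[(\theta-\hat\theta)G]/(2\kappa+\delta)$ gives
\begin{equation}\label{eq:q1}
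\big(\Tr(\theta-\hat\theta)G\big)^2\le4(\kappa+\delta/2)F(\theta).
\end{equation}

Next, $G=\ii[K,J-y]=\ii[K,C]+\ii[\log\sigma,\log\theta_B]$. Since $\hat\theta$ commutes with $C$, and $\theta_B$ commutes with its logarithm,
\[
\Tr\hat\theta G=\Tr(\hat\theta_B-\theta_B)\,\ii[\log\sigma,\log\theta_B].
\]
The commutator tends to zero as $\theta\to\tau$. Pinsker's inequality thus gives $|\Tr\hat\theta G|\le o(1)\sqrt{F(\theta)}$. Together with \eqref{eq:q1}, this proves the lemma.

\subsection{Proof of Lemma~\ref{lem:ccr}}\label{app:ccr}
Define $q'$ in the same way as $q$, with each $h_X$ replaced by $h_X'$. Then $q'$ acts trivially on copy $n$, and
\[
q=q'+n^{-1/3}(\log Y_R+\log Y_B-\log Y_E).
\]
By Lemma~\ref{lem:h}(c), these operators commute and $\|q-q'\|=O(n^{-1/3}\log n)$. So $\|[G_n,g(q)]\|=O(n^{-1/3}\log n)$, and the first assertion follows by symmetry. Expand $g(q)$ around $q'$. Since $G_n$ commutes with $q'$ and $Y_E$,
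\begin{equation}\label{eq:exp}
\av{\ii[S(G),g(q)]}=n\av{\ii[G_n,g(q)]}=n^{2/3}\av{g'(q')\,\ii[G_n,\log Y_R+\log Y_B]}+O(n^{1/3}\log^2n).
\end{equation}

We claim that, for $X\in\{R,B\}$ and $\varsigma:=\tau_X$,
\begin{equation}\label{eq:logY}
\|(\log Y_X-\log\varsigma_n)\,\Omega\|\to0 .
\end{equation}
In \eqref{eq:JM}, write each swap as $\sum_jg^j\otimes g^j$ for an orthonormal Hermitian basis $\{g^j\}$ on $X$. By \eqref{eq:lln}, $\|(Y_X-\varsigma_n)a_n\Omega\|\to0$ for every fixed single-copy operator $a$. It follows that $\|(f(Y_X)-f(\varsigma_n))\Omega\|\to0$ for polynomials $f$, and hence for all continuous $f$ on $[0,d]$. Take $f(t)=\log\max\{t,\eta\}$, where $\eta>0$ is below the spectrum of $\varsigma$. Since $\log^2t\le t$ for $t\ge1$,
\[
\|(f(Y_X)-\log Y_X)\Omega\|^2\le\eta\av{Y_X^{-1}}\le\eta d .
\]
Letting $\eta\downarrow0$ proves \eqref{eq:logY}.

The operator $g'(q')$ commutes with $G_n$, $Y_R$ and $Y_B$. So in each of the two terms of the commutator in \eqref{eq:exp}, the logarithms can be made to act directly on $\Omega$. By \eqref{eq:logY}, the last expectation in \eqref{eq:exp} equals $-\av{g'(q')\,(\ii[G,K])_n}+o(1)$. Replacing $q'$ by $q$ and using symmetry turns this into $-\av{g'(q)\,S(\ii[G,K])/n}+o(1)$. By \eqref{eq:lln}, it equals $-2\kappa\av{g'(q)}+o(1)$, which proves \eqref{eq:ccr}.

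\begin{thebibliography}{99}
\bibitem{Cs} I. Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, 1974.
\bibitem{IK} A. Ingber and Y. Kochman, ``The dispersion of lossy source coding,'' in \emph{Proc. Data Compression Conf.}, 2011.
\bibitem{KV} V. Kostina and S. Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012.
\bibitem{KV2} V. Kostina and S. Verd\'u, ``Nonasymptotic noisy lossy source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.
\bibitem{Tan} V. Y. F. Tan, ``Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources,'' arXiv:2611.13573, 2026.
\bibitem{ZM} L. Zhou and M. Motani, ``Non-asymptotic converse bounds and refined asymptotics for two lossy source coding problems,'' arXiv preprint, Aug. 2017.
\bibitem{ZYW} Z. Zhang, E.-H. Yang, and V. K. Wei, ``The redundancy of source coding with a fidelity criterion, Part one: Known statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~1, 1997.
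\bibitem{Fan} Y. Fan, ``Exact redundancy under average and almost-sure distortion constraints,'' arXiv:2611.19729, 2026.
\bibitem{Bar} H. Barnum, ``Quantum rate-distortion coding,'' \emph{Phys. Rev. A}, vol.~62, 042309, 2000.
\bibitem{DHW} N. Datta, M.-H. Hsieh, and M. M. Wilde, ``Quantum rate distortion, reverse Shannon theorems, and source-channel separation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1108.4940.
\bibitem{WDHW} M. M. Wilde, N. Datta, M.-H. Hsieh, and A. Winter, ``Quantum rate distortion coding with auxiliary resources,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1212.5316.
\bibitem{DHWW} N. Datta, M.-H. Hsieh, M. M. Wilde, and A. Winter, ``Quantum-to-classical rate distortion coding,'' \emph{J. Math. Phys.}, vol.~54, 042201, 2013.
\bibitem{KW} Z. Baghali Khanian and A. Winter, ``A rate-distortion perspective on quantum state redistribution,'' arXiv:2112.11952, 2021.
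\bibitem{KKL} Z. Baghali Khanian, K. Kuroiwa, and D. Leung, ``Rate-distortion theory for mixed states,'' arXiv:2208.11698, 2022.
\bibitem{HSF} K. He, J. Saunderson, and H. Fawzi, ``Efficient computation of the quantum rate-distortion function,'' \emph{Quantum}, vol.~8, 2024.
\bibitem{DRRW} N. Datta, J. M. Renes, R. Renner, and M. M. Wilde, ``One-shot lossy quantum data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1304.2336.
\bibitem{SF} Z. Song and K. Fang, ``Second-order classical capacity of several classes of quantum channels,'' arXiv:2612.05246, 2026.
\bibitem{KeW} M. Keyl and R. F. Werner, ``Estimating the spectrum of a density operator,'' \emph{Phys. Rev. A}, vol.~64, 052311, 2001.
\bibitem{BDHSW} C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor, and A. Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~2926--2959, 2014.
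\bibitem{ADJ} A. Anshu, V. K. Devabathini, and R. Jain, ``Quantum communication using coherent rejection sampling,'' \emph{Phys. Rev. Lett.}, vol.~119, 120506, 2017.
\bibitem{CG} H.-C. Cheng and L. Gao, ``Tight analysis of convex splitting with applications in quantum information theory,'' in \emph{Proc. IEEE ISIT}, 2023.
\bibitem{CH} C. D. Cushen and R. L. Hudson, ``A quantum-mechanical central limit theorem,'' \emph{J. Appl. Probab.}, vol.~8, 1971.
\bibitem{TMW} L. K. Thomsen, S. Mancini, and H. M. Wiseman, ``Spin squeezing via quantum feedback,'' \emph{Phys. Rev. A}, vol.~65, 061801, 2002.
\bibitem{Ren} R. Renner, ``Symmetry of large physical systems implies independence of subsystems,'' \emph{Nature Phys.}, vol.~3, 2007.
\bibitem{SP} G. S. Summy and D. T. Pegg, ``Phase optimized quantum states of light,'' \emph{Opt. Commun.}, vol.~77, 1990.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}. Springer, 1991.
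\bibitem{OV} A. Okounkov and A. Vershik, ``A new approach to representation theory of symmetric groups,'' \emph{Selecta Math.}, vol.~2, 1996.
\bibitem{Petz} D. Petz, ``Monotonicity of quantum relative entropy revisited,'' \emph{Rev. Math. Phys.}, vol.~15, 2003.
\end{thebibliography}

\end{document}
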